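\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{oss}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\p}{\partial}
\newcommand{\zb}{\bar z}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dist}{dist}
\newcommand\res{\mathbin{\hbox{\vrule height 7pt width .5pt depth 0pt
\vrule height .5pt width 6pt depth 0pt}}}

\begin{document}

\title{\textbf{A short proof of the regularity of Special Legendrian Integral Cycles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. By a theorem of Bellettini and Rivi\`ere, a \textit{Special Legendrian Integral Cycle in $S^5$} has finitely many singular points. We give a short proof, in which a single logarithmic energy estimate counts the points where the sheets of the cycle meet.

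\section{Introduction}

\textit{Special Lagrangian currents}, introduced by Harvey and Lawson \cite{HL}, form one of the main families of volume minimizers of higher codimension. Their singularities matter both in gauge theory and in Mirror Symmetry. In a Calabi-Yau 3-fold, the first approximation to such a singularity is a Special Lagrangian cone in $\C^3$, and one is led to ask how singular the link of this cone can be. Bellettini and Rivi\`ere answered the question in \cite{BR}. The purpose of this paper is to derive their theorem from textbook tools in a few pages.

\medskip

\textbf{Setting and results}. On $\C^3$ take the calibration $\Omega=\mathrm{Re}(dz^1\wedge dz^2\wedge dz^3)$. Contracting it with the position vector gives a $2$-form of comass one on the unit sphere $S^5$,
\[\omega_p(v,v')=\mathrm{Re}\det(p,v,v'),\qquad v,v'\in T_pS^5 .\]
This form is not closed. An oriented $2$-plane is \textit{Special Legendrian} if $\omega$ restricts to its area form. An integer multiplicity rectifiable $2$-current, oriented so that its multiplicity is positive, is \textit{Special Legendrian} if almost all its tangent planes are. A point of its support is \textit{smooth} if, near that point, the current is an integer multiple of a smooth embedded surface. Otherwise it is \textit{singular}.

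\begin{thm}[\cite{BR}]
\label{thm:main}
Let $C$ be a Special Legendrian current without boundary in $S^5$. Then $C$ has finitely many singular points. Away from them it is the current of integration on a smooth Special Legendrian surface, with locally constant integer multiplicity.
\end{thm}

\begin{oss}
Singular points do occur, as noted in \cite{BR}. The sphere $S^5\cap\R^3$ and its image under $\mathrm{diag}(1,i,-i)$ are Special Legendrian, and they meet in exactly two points.
\end{oss}

A cone is calibrated by $\Omega$ exactly when its link is Special Legendrian. Hence:

\begin{cor}[\cite{BR}]
Every tangent cone to a Special Lagrangian integral cycle in a Calabi-Yau $3$-fold is smooth outside finitely many rays issuing from the vertex.
\end{cor}

The proof in \cite{BR} follows the scheme used by Taubes \cite{Taubes} and by Rivi\`ere and Tian \cite{RT} for $J$-holomorphic cycles in dimension four. Intersection theory first gives the uniqueness of tangent cones and a Lipschitz estimate at points of top multiplicity. A Carleman estimate then shows that singularities of top multiplicity are isolated. Finally, a degree argument prevents singularities of lower multiplicity from accumulating on them. Bellettini \cite{B} extended this proof to contact $5$-manifolds. Theorem \ref{thm:main} is also a case of the much more general theorem of De Lellis, Spadaro and Spolaor \cite{DSS} on semi-calibrated $2$-currents. That theorem builds on the work of Almgren \cite{Alm} and Chang \cite{Chang}, and requires a branched center manifold and a frequency function. None of these results or intermediate steps is used below.

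\medskip

\textbf{The proof}. In section \ref{prelim} we find, near any point, a projection to a disk $D\subset\C$ which is proper and orientation preserving on the cycle. In section \ref{graph} the isoperimetric inequality shows that the cycle is carried by the graph of a H\"older continuous $Q$-valued map $\{u_1,\dots,u_Q\}$. Singularities can only lie above the set $Z$ where
\[N(z)=\#\{(i,j):u_i(z)\neq u_j(z)\}\]
fails to be locally constant. We approximate $N$, as $\lambda\to\infty$, by the continuous functions
\[N_\lambda=\sum_{i,j}\max\Big\{0,\;1+\frac1\lambda\log|u_i-u_j|\Big\}.\]
One integration by parts (section \ref{logest}) leads to the local bound $O(1/\lambda)$ for the Dirichlet energy of $N_\lambda$. On the other hand, H\"older continuity forces $N_\lambda$ to spend a fixed multiple of $1/\lambda$ near every point of $Z$. So $Z$ is locally finite (section \ref{count}). Singularities of all multiplicities and with all tangent cones are treated together.

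Several ingredients are borrowed. The foliation by Special Legendrian spheres, the multi-valued graph with its perturbed Cauchy-Riemann equation, and the idea of bounding from below the Jacobian of a difference of branches are all in \cite{BR}. Induction by splitting a $Q$-valued map goes back to \cite{Alm}, see also \cite{DS}. Sums over the fibres of a projection are classical for holomorphic chains \cite{King}, and we differentiate them as in \cite{JS} and \cite{AK}. The isoperimetric proof of H\"older continuity is Morrey's; see \cite{OP} and \cite{I} for versions in higher codimension. Logarithmic estimates are the usual first step in proving that quasiregular maps are discrete \cite{OZ}. The closest result of that kind is due to Kangasniemi and Onninen \cite{KO}. It concerns single-valued maps between spaces of equal dimension and is completed by degree theory. What is added here is an estimate for all the vector-valued differences $u_i-u_j$ at once, and its use to count the points of $Z$ directly.

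\section{Preliminaries: the construction of a positive projection}
\label{prelim}

We write $M$ for mass, $\|T\|$ for the mass measure of a current $T$, and $D_r(z)$ for open disks in $\C$. The letter $K$ denotes constants that may change from line to line.

\medskip

\textbf{Standard tools}. Besides slicing and the constancy theorem (\cite[4.1.31, 4.3]{F}, \cite[\S\S 26, 28]{Sim}), we use the following facts.

\begin{description}
\item[(A)] \textit{Monotonicity} \cite[\S\S 17, 42]{Sim}. Let $S$ be Special Legendrian and without boundary in an open set $O\subset S^5$. The cone over $S$ is calibrated, so $S$ is stationary in $O$. Hence, for $p\in O\cap\spt S$, we have $\|S\|(B_r(p))\geq cr^2$ whenever $B_r(p)\subset O$ and $r\leq1$, with $c>0$ universal. Moreover, for some sequence $r_k\to0$, the dilations of $S$ about $p$ by $1/r_k$ converge as varifolds to a stationary integral cone. The support of this cone has locally finite $\mathcal H^2$-measure and is the local Hausdorff limit of the dilated supports.

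\item[(B)] \textit{Isoperimetric inequality} \cite[\S 30]{Sim}. A compactly supported integral $1$-cycle $S$ in $\R^5$ bounds a compactly supported integral current of mass at most $K\,M(S)^2$.

\item[(C)] \textit{Morrey's lemma} \cite[3.5.2]{Morrey}. Let $0<\gamma<1$ and $f\in W^{1,2}(D_{2R})$. If $\int_{D_r(z)}|\nabla f|^2\leq A^2r^{2\gamma}$ for all disks $D_r(z)\subset D_{2R}$, then $f$ has a representative with $|f(z)-f(z')|\leq K_\gamma A|z-z'|^\gamma$ on $D_R$.

\item[(D)] \textit{Schauder regularity} \cite[Chapter 15]{AIM}. Let $f\in W^{1,2}_{loc}$ solve $f_{\zb}=\nu f_z+\mu$, where $|\nu|\leq\frac12$ and $\nu,\mu\in C^{k,\gamma}_{loc}$, with $k\geq0$ and $0<\gamma<1$. Then $f\in C^{k+1,\gamma}_{loc}$.

\item[(E)] \textit{Kantorovich duality} \cite[Introduction and Theorem 1.14]{V}. The space of unordered $Q$-tuples $\sum_i\llbracket y_i\rrbracket$ of points of $\R^3$ is complete for the distance
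\[\mathcal G=\min_{\tau}\sum_i|y_i-y'_{\tau(i)}|=\sup_{\mathrm{Lip}f\leq1}\sum_i\big(f(y_i)-f(y_i')\big),\]
where $\tau$ ranges over permutations.
\end{description}

\textbf{The $J$-structure}. Let $H_p\subset T_pS^5$ be the Hermitian orthogonal complement of $p$. For $v\in H_p$ set $Jv=\overline{p\times v}$, where $\times$ is the complex bilinear cross product. This is an $SU(3)$-invariant orthogonal complex structure on the bundle $H$. At $\e_1=(1,0,0)$ it reads $J(0,v_2,v_3)=(0,-\bar v_3,\bar v_2)$.

We have $\omega_p(v,v')=\langle\overline{p\times v},v'\rangle$, and $|p\times v|\leq|v|$ with equality only for $v\in H_p$. So the Special Legendrian planes are the \textit{$J$-lines} $v\wedge Jv$, $v\in H_p$. When $|v|=1$ the matrix $(p,v,Jv)$ belongs to $SU(3)$. This group therefore acts transitively on Special Legendrian planes.

\medskip

\textbf{Coordinates}. Write $z=s+it$, $\zeta=b+ic$ and $y=(\zeta,a)\in\C\times\R=\R^3$. We always regard $\C\times\R$ as a subset of $\C^2$. Set
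\[\Phi(z,y)=e^{iX}q(\zeta),\qquad
X=\begin{pmatrix}a&s&-t\\ s&-a&0\\ -t&0&0\end{pmatrix},\qquad
q(\zeta)=\frac{(1-|\zeta|^2,2b,2c)}{1+|\zeta|^2}.\]
At the origin $d\Phi$ sends $\p_s,\p_t,\p_b,\p_c,\p_a$ to $i\e_2,-i\e_3,2\e_2,2\e_3,i\e_1$. Thus $(z,y)$ are coordinates on $S^5$ near $\e_1$.

The map $q$ is a conformal parametrization of the Special Legendrian sphere $S^5\cap\R^3$, and $e^{iX}\in SU(3)$. Consequently, at \textit{every} point of the chart,
\begin{equation}
\label{eq:vertical}
\p_b\in H,\qquad J\p_b=\p_c .
\end{equation}
In the chart we measure lengths and masses with the Euclidean metric of $\C\times\R^3$. Near $0$ it is comparable to the round one.

\begin{lem}
\label{lem:coords}
There are an open ball $W$ about $0$ of diameter at most $1$, smooth maps $\nu:\overline W\to\C$ and $\mu:\overline W\to\C^2$ with $|\nu|\leq\frac12$, and a $2$-form $\omega_0$ with constant coefficients, with the following property. If $P$ is a Special Legendrian plane at a point of $W$, with unit orienting $2$-vector $\xi$, then
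\begin{gather}
(dy-\mu\,d\zb)\wedge(dz+\nu\,d\zb)=0\quad\text{on }P,\label{eq:forms}\\
\big|dz|_P\big|^2\leq K\langle ds\wedge dt,\xi\rangle,\label{eq:positive}\\
1\leq K\langle\omega_0,\xi\rangle.\label{eq:tame}
\end{gather}
\end{lem}

\begin{proof}[\textbf{proof of lemma \ref{lem:coords}}]
For a complex $1$-form $\beta$, let $\beta''=\frac12(\beta+i\beta\circ J)$ be the $J$-antilinear part of its restriction to $H$. By (\ref{eq:vertical}), the antilinear parts of $dz$, $d\zb$, $d\zeta$ and $da$ all vanish on the $J$-line $\p_b\wedge\p_c$. The antilinear forms with this property make up a complex line bundle. At the origin $(dz)''=0$ and $(d\zb)''\neq0$. So near the origin
\[(dz)''=-\nu\,(d\zb)'',\qquad (dy)''=\mu\,(d\zb)'',\]
with $\nu,\mu$ smooth and $\nu(0)=0$. Take $W$ so small that $|\nu|\leq\frac12$.

The form $\sigma=dz+\nu\,d\zb$ and the two components of $dy-\mu\,d\zb$ are now $J$-linear on $H$, which gives (\ref{eq:forms}). For $v\in H$,
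\[(1-|\nu|^2)\,(ds\wedge dt)(v,Jv)=\tfrac i2(\sigma\wedge\bar\sigma)(v,Jv)=|\sigma(v)|^2\geq\tfrac14|dz(v)|^2,\]
which gives (\ref{eq:positive}). For (\ref{eq:tame}), freeze the coefficients of $\omega$ at $0$ and shrink $W$.
\end{proof}

\textbf{Localization}. Let $D\subset\C$ be an open disk. By a \textit{cycle over $D$} we mean a Special Legendrian current of finite mass in $D\times\R^3$, whose support in $D\times\R^3$ is contained in $W$, and which has no boundary in $D\times\R^3$. The projection to $D$ is proper on the support of such a current.

\begin{lem}
\label{lem:local}
Let $C$ be as in theorem \ref{thm:main} and let $p\in\spt C$. After a rotation in $SU(3)$ taking $p$ to $\e_1$, there are $\rho>0$ and a disk $D$ centered at $0$ such that $C\res(D\times\{|y|<\rho\})$ is a cycle over $D$.
\end{lem}

\begin{proof}[\textbf{proof of lemma \ref{lem:local}}]
Take $r_k$ as in (A), and let $\Gamma$ be the support of the limit cone. By varifold convergence, almost every tangent plane of the cone lies in $H_p$. The tangent plane to a cone at $x$ contains $x$, so $\Gamma\subset H_p$.

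The link of $\Gamma$ has finite $\mathcal H^1$-measure, so it cannot project onto the whole $2$-sphere of $J$-lines of $H_p$. Hence some $J$-line $V$ meets $\Gamma$ only at $0$. Rotate so that $p=\e_1$ and $V=\e_2\wedge\e_3$. Then $H_p\cap\ker dz=V$, and therefore $\Gamma\cap\ker dz=\{0\}$.

By the convergence of supports, $\spt C$ misses $\{|z|\leq r_k/k,\ |y|=r_k\}$ for all large $k$. Take $\rho=r_k$ and $D=D_{r_k/k}(0)$ with $k$ large.
\end{proof}

\section{Multi-valued graph: H\"older estimate and PDE}
\label{graph}

Let $T$ be a cycle over $D$. Functions and forms on $D$ or on $\R^3$ are pulled back to $D\times\R^3$ without change of notation.

For almost every $z$, the slice of $T$ above $z$ is a finite sum of Dirac masses with integer weights. The weights are positive by (\ref{eq:positive}). By the constancy theorem $T$ projects to $Q\llbracket D\rrbracket$ for an integer $Q\geq0$, its \textit{degree}. The slices thus define, almost everywhere, a $Q$-valued map $u(z)=\sum_{i=1}^Q\llbracket u_i(z)\rrbracket$ such that
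\begin{equation}
\label{eq:slices}
T(\phi\,ds\wedge dt)=\int_D\sum_i\phi(z,u_i(z))\,ds\,dt
\end{equation}
for every bounded Borel function $\phi$. Write $d_Tz$ for the restriction of $dz$ to the tangent planes of $T$. By (\ref{eq:positive}) and (\ref{eq:slices}), every bounded Borel function $\psi\geq0$ on $D$ satisfies
\begin{equation}
\label{eq:qc}
\int\psi\,|d_Tz|^2\,d\|T\|\leq KQ\int_D\psi .
\end{equation}
From now on $K$ may depend on $Q$.

\begin{lem}[\textbf{H\"older estimate}]
\label{lem:holder}
There is $\gamma\in(0,1)$ such that $u$ has a locally $\gamma$-H\"older continuous representative on $D$. The support of $T$ is the graph $G=\{(z,u_i(z)):z\in D,\ 1\leq i\leq Q\}$ of this representative.
\end{lem}

\begin{proof}[\textbf{proof of lemma \ref{lem:holder}}]
\textsl{Step 1: decay of the mass.} Fix $z_0\in D$. For $r<R:=\dist(z_0,\p D)$ put
\[T_r=T\res(D_r(z_0)\times\R^3),\qquad m(r)=M(T_r),\qquad L(r)=M(\p T_r).\]
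Slicing, the Cauchy-Schwarz inequality and (\ref{eq:qc}) give
\begin{align*}
\int_r^{r+h}L&\leq\int_{\{r\leq|z-z_0|<r+h\}}|d_Tz|\,d\|T\|\\
&\leq K\big(m(r+h)-m(r)\big)^{1/2}(2rh+h^2)^{1/2}.
\end{align*}
So $L(r)^2\leq Kr\,m'(r)$ for a.e.\ $r$. For a.e.\ $r$, moreover, $\p T_r$ is an integral cycle. Since $\omega_0$ is exact, it takes the same value on $T_r$ as on the filling of $\p T_r$ given by (B). Hence, by (\ref{eq:tame}),
\[m(r)\leq K\,T_r(\omega_0)\leq KL(r)^2\leq Kr\,m'(r).\]
As $m$ is non-decreasing, it follows that $r^{-2\gamma}m(r)$ is non-decreasing for some $\gamma\in(0,1)$ independent of $z_0$. Therefore
\begin{equation}
\label{eq:decay}
m(r)\leq M(T)\,(r/R)^{2\gamma}.
\end{equation}

\textsl{Step 2: continuity.} For a smooth $1$-Lipschitz function $f$ on $\R^3$, set $S_f=\sum_if(u_i)$. Let $\beta$ be a smooth $1$-form with compact support in $D$. From (\ref{eq:slices}) and $\p T=0$,
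\begin{equation}
\label{eq:derivative}
-\int_DS_f\,d\beta=T(df\wedge\beta).
\end{equation}
If $\beta$ is supported in $D_r(z_0)$, then Cauchy-Schwarz and (\ref{eq:qc}) bound the right-hand side by $Km(r)^{1/2}\|\beta\|_{L^2}$. Thus $S_f\in W^{1,2}_{loc}(D)$ and
\[\int_{D_r(z_0)}|\nabla S_f|^2\leq Km(r).\]
By (\ref{eq:decay}) and (C), $S_f$ agrees a.e.\ with a locally $\gamma$-H\"older function, with bounds independent of $f$. The supremum in (E) can be restricted to a fixed countable family of smooth $f$. So $u$ satisfies local $\gamma$-H\"older bounds on a set of full measure, and it extends to $D$ by completeness.

\medskip

\textsl{Step 3: the support.} By (\ref{eq:slices}) and continuity, the positive measure $T\res(ds\wedge dt)$ has support $G$. In particular $G\subset\spt T$.

Suppose that $x_0=(z_0,y_0)\in\spt T$ is the center of a small ball $B$ disjoint from $G$. By (\ref{eq:positive}), $d_Tz=0$ holds $\|T\|$-a.e.\ in $B$. Then $T\res\psi$ has no boundary in $B$ for any smooth function $\psi(z)$. By approximation, neither has $T_r$. Since $x_0\in\spt T_r$, (A) gives a positive lower bound for $m(r)$ which does not depend on $r$. This contradicts (\ref{eq:decay}).
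\end{proof}

\textbf{Collisions}. Define $N(z)=\#\{(i,j):u_i(z)\neq u_j(z)\}$. The \textit{collision set} $Z$ consists of the points of $D$ which have no neighbourhood where $N$ is constant. It is closed in $D$.

Let $u(z_0)=\sum_{l=1}^kQ_l\llbracket y_l\rrbracket$ with the $y_l$ distinct. By lemma \ref{lem:holder}, over a small disk $D'$ centered at $z_0$ the current splits into cycles $T^1,\dots,T^k$ over $D'$. They have disjoint supports, and their degrees are $Q_1,\dots,Q_k$. Denoting by $N^l$ and $Z^l$ the corresponding objects for $T^l$, we have
\begin{equation}
\label{eq:split}
N=N(z_0)+\sum_lN^l\ \text{ on }D',\qquad Z\cap D'\subset\bigcup_lZ^l .
\end{equation}
In particular $N$ is lower semicontinuous.

\medskip

\textbf{The PDE}. For a complex function $h$ we have $\Jac h=|h_z|^2-|h_{\zb}|^2$ and $|\nabla h|^2=2|h_z|^2+2|h_{\zb}|^2$. If $|h_{\zb}|\leq\frac12|h_z|+g$, then $|h_{\zb}|^2\leq\frac12|h_z|^2+2g^2$. Hence
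\begin{equation}
\label{eq:jac}
|h_{\zb}|\leq\tfrac12|h_z|+g\quad\Longrightarrow\quad|\nabla h|^2\leq6\Jac h+16g^2 .
\end{equation}

\begin{lem}
\label{lem:smooth}
Locally over $D\setminus Z$, the current $T$ is the sum of the graphs of $Q$ smooth maps $u_i$, any two of which are either identical or nowhere equal. They satisfy
\begin{equation}
\label{eq:pde}
(u_i)_{\zb}=\nu(z,u_i)\,(u_i)_z+\mu(z,u_i),\qquad\int_{D\setminus Z}\sum_i|\nabla u_i|^2<\infty .
\end{equation}
\end{lem}

\begin{proof}[\textbf{proof of lemma \ref{lem:smooth}}]
If $z_0\notin Z$, all the $N^l$ in (\ref{eq:split}) vanish near $z_0$. For the local statements we can therefore treat each $T^l$ separately and assume $u=Q\llbracket v\rrbracket$.

Take for $f$ in (\ref{eq:derivative}) the coordinates of $\R^3$. We find $v\in W^{1,2}_{loc}\cap C^{0,\gamma}_{loc}$ and $Q\int dv\wedge\beta=T(dy\wedge\beta)$. By uniform approximation, this identity holds for continuous compactly supported $\beta$. Choose $\beta=\psi\,(dz+\nu(z,v(z))\,d\zb)$, where $\psi(z)$ is a test function. Since $y=v(z)$ on $\spt T$, (\ref{eq:slices}) and (\ref{eq:forms}) give
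\[Q\int\big(dv-\mu(z,v)\,d\zb\big)\wedge\beta=T\big(\psi\,(dy-\mu\,d\zb)\wedge(dz+\nu\,d\zb)\big)=0 .\]
So $v$ solves the equation in (\ref{eq:pde}) almost everywhere. Repeated use of (D) shows that $v$ is smooth. By the constancy theorem, $T$ is $Q$ times its graph.

Finally, apply (\ref{eq:jac}) with $g=\sup|\mu|$ to the two components of each $u_i$. Their Jacobians are bounded by the area element of the graph. The integral in (\ref{eq:pde}) is thus at most $K(M(T)+|D|)$.
\end{proof}

\section{First part of the proof of theorem \ref{thm:main}: the logarithmic estimate}
\label{logest}

In view of lemma \ref{lem:smooth}, what remains to be shown is the following.

\begin{thm}
\label{thm:collisions}
For every cycle $T$ over a disk $D$, the collision set $Z$ is locally finite in $D$.
\end{thm}

The proof is by induction on the degree, and it occupies this section and the next.

\medskip

\textbf{Basis of induction}. If $Q\leq1$, then $N\equiv0$ and $Z$ is empty.

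\medskip

\textbf{Inductive assumption}. Let $T$ have degree $Q$, and assume the theorem for smaller degrees. If $N(z_0)>0$, all the cycles $T^l$ in (\ref{eq:split}) have degree less than $Q$. Hence
\begin{equation}
\label{eq:induction}
Z\text{ has no accumulation point in }\{N>0\}.
\end{equation}
This will only serve to justify the calculus in lemma \ref{lem:log}. At this stage $Z$ might still have positive measure.

\medskip

\textbf{The difference of two branches}. Work locally in $D\setminus Z$, and let $w=u_i-u_j$ be a nowhere vanishing difference, viewed as a map into $\C^2$. Subtracting the equations (\ref{eq:pde}) gives
\[w_{\zb}-\nu(z,u_i)w_z=\big(\nu(z,u_i)-\nu(z,u_j)\big)(u_j)_z+\mu(z,u_i)-\mu(z,u_j).\]
Since $\nu$ and $\mu$ are Lipschitz, there is a constant $K_0\geq1$ such that
\begin{equation}
\label{eq:difference}
|w_{\zb}-\nu(z,u_i)\,w_z|\leq g\,|w|,\qquad g:=K_0\Big(1+\sum_k|\nabla u_k|\Big).
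\end{equation}
We set $g=0$ on $Z$. Then $g\in L^2(D)$ by (\ref{eq:pde}).

Let $\ell=\log|w|$, and define a real $1$-form $\theta$ by
\[d\ell+i\theta=\frac{\bar w^1dw^1+\bar w^2dw^2}{|w|^2}.\]
For a scalar $w$, the form $\theta$ would be the closed form $d\arg w$. Here it need not be closed, but its differential has a sign up to an integrable error. We identify $2$-forms on $D$ with functions by means of $ds\wedge dt$.

\begin{lem}
\label{lem:pointwise}
We have $\ |d\ell|^2+|\theta|^2\leq6\,d\ell\wedge\theta+16g^2\ $ and $\ d\theta\geq-6g^2$.
\end{lem}

\begin{proof}[\textbf{proof of lemma \ref{lem:pointwise}}]
Multiplying $w$ by a positive constant or by a constant unitary matrix does not change $d\ell$ and $\theta$. It also preserves (\ref{eq:difference}), because $\nu$ is a scalar. So we may assume $w=(1,0)$ at the point considered. At that point
\[d\ell+i\theta=dw^1,\qquad d\theta=2(\Jac w^1+\Jac w^2)-2\,d\ell\wedge\theta=2\Jac w^2 .\]
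By (\ref{eq:difference}), both $w^1$ and $w^2$ satisfy the hypothesis of (\ref{eq:jac}) there. The conclusion of (\ref{eq:jac}) for $w^1$ is the first inequality, and for $w^2$ it implies the second.
\end{proof}

\textbf{Truncation}. For $\lambda\geq1$ and $0<r\leq1$ let $\chi_\lambda(r)=\max\{0,1+\lambda^{-1}\log r\}$, and put $\chi_\lambda(0)=0$. Recall that $|u_i-u_j|\leq1$, by the choice of $W$. The functions
\[N_\lambda=\sum_{i,j}\chi_\lambda(|u_i-u_j|)\]
are continuous on $D$, and they increase to $N$ at every point as $\lambda\to\infty$. On $D\setminus Z$ define also
\[\Theta_\lambda=\sum\chi_\lambda(|w|)\,\theta,\qquad E_\lambda=\Big(\sum\big(|d\ell|^2+|\theta|^2\big)\Big)^{1/2},\]
where both sums run over the pairs $(i,j)$ for which $w=u_i-u_j$ has $|w|>e^{-\lambda}$. The sums do not depend on the local labelling of the branches. We extend $\Theta_\lambda$ and $E_\lambda$ by zero on $Z$. By lemma \ref{lem:smooth},
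\begin{equation}
\label{eq:bounded}
E_\lambda\text{ is bounded on compact subsets of }D\setminus Z,\text{ uniformly in }\lambda .
\end{equation}

\begin{lem}[\textbf{Logarithmic estimate}]
\label{lem:log}
We have $E_\lambda\in L^2(D)$, $N_\lambda\in W^{1,2}_{loc}(D)$ and $|\nabla N_\lambda|\leq QE_\lambda/\lambda$. For every non-negative $\eta\in C_c^\infty(D)$,
\begin{equation}
\label{eq:log}
\int_D\eta^2E_\lambda^2\leq K\lambda\int_D\big(\eta^2g^2+\eta\,|\nabla\eta|\,E_\lambda\big),
\end{equation}
with $K$ independent of $\lambda$ and $\eta$.
\end{lem}

\begin{proof}[\textbf{proof of lemma \ref{lem:log}}]
On the support of $N_\lambda$ we have $\max_{i,j}|u_i-u_j|\geq e^{-\lambda}$, so $N>0$ there. By (\ref{eq:induction}), the set $Z_\lambda=Z\cap\spt N_\lambda$ is locally finite in $D$. Both $N_\lambda$ and $\Theta_\lambda$ vanish outside $\spt N_\lambda$, so they are locally Lipschitz on $D\setminus Z_\lambda$. Almost everywhere, with the same convention on sums as above,
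\[dN_\lambda=\frac1\lambda\sum d\ell,\qquad d\Theta_\lambda=\sum\Big(\frac1\lambda\,d\ell\wedge\theta+\chi_\lambda(|w|)\,d\theta\Big).\]
Each sum has at most $Q^2$ terms. Therefore
\[\lambda|\nabla N_\lambda|,\ |\Theta_\lambda|\leq QE_\lambda\leq Ke^\lambda g\in L^2,\qquad|d\Theta_\lambda|\leq Ke^{2\lambda}g^2\in L^1 .\]
Almost every line misses $Z_\lambda$, so $N_\lambda\in W^{1,2}_{loc}(D)$. Lemma \ref{lem:pointwise} and $0\leq\chi_\lambda\leq1$ give
\begin{equation}
\label{eq:summed}
E_\lambda^2\leq6\lambda\,d\Theta_\lambda+K\lambda g^2 .
\end{equation}

We claim that $\int_Dd(\eta^2\Theta_\lambda)=0$. Take smooth cut-offs $\psi_\delta$, with values in $[0,1]$, which vanish near the finite set $Z_\lambda\cap\spt\eta$, equal $1$ outside its $\delta$-neighbourhood $U_\delta$, and satisfy $|\nabla\psi_\delta|\leq K/\delta$. By Stokes' theorem,
\[\Big|\int_D\psi_\delta\,d(\eta^2\Theta_\lambda)\Big|\leq\|\nabla\psi_\delta\|_{L^2}\,\|\eta^2\Theta_\lambda\|_{L^2(U_\delta)} .\]
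As $\delta\to0$ with $\lambda$ fixed, the first factor stays bounded and the second tends to $0$. This proves the claim. Thus $\int\eta^2d\Theta_\lambda\leq2Q\int\eta|\nabla\eta|E_\lambda$, and (\ref{eq:log}) follows from (\ref{eq:summed}).
\end{proof}

\section{End of the proof: counting the collisions}
\label{count}

We keep the assumptions of section \ref{logest} and use (\ref{eq:log}) twice. An arbitrary cut-off $\eta$ produces circles that avoid $Z$. A cut-off adapted to one of these circles then gives the sharp energy bound.

\begin{lem}
\label{lem:circles}
There is an integer $N_*$ such that $N=N_*$ on $D\setminus Z$ and $N\leq N_*-1$ on $Z$. Every point of $D$ is the center of arbitrarily small circles which do not meet $Z$.
\end{lem}

\begin{proof}[\textbf{proof of lemma \ref{lem:circles}}]
Fix $\eta$ and set $f_\lambda=\eta E_\lambda/\lambda\in L^2(D)$. Dividing (\ref{eq:log}) by $\lambda^2$ gives
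\begin{equation}
\label{eq:self}
\|f_\lambda\|_{L^2}^2\leq K'\big(\lambda^{-1}+\|f_\lambda\|_{L^1}\big),
\end{equation}
with $K'$ independent of $\lambda$. Since $\|f_\lambda\|_{L^1}\leq|D|^{1/2}\|f_\lambda\|_{L^2}$, the $f_\lambda$ are bounded in $L^2$, hence uniformly integrable. They vanish on $Z$, and by (\ref{eq:bounded}) they tend to $0$ at every other point. So $f_\lambda\to0$ in $L^1$, and then in $L^2$ by (\ref{eq:self}).

It follows that $\nabla N_\lambda\to0$ in $L^2_{loc}(D)$. As $N_\lambda\to N$ boundedly, $N$ equals an integer constant $N_*$ almost everywhere, and $N_\lambda\to N_*$ in $W^{1,2}_{loc}(D)$. By lower semicontinuity the null set $\{N>N_*\}$ is open, hence empty. The set $\{N=N_*\}=\{N>N_*-1\}$ is then open and dense, so it is exactly $D\setminus Z$.

Now fix $z_0\in D$. By Fubini's theorem there is a sequence $\lambda\to\infty$ along which $N_\lambda\to N_*$ in $W^{1,2}(\p D_r(z_0))$ for almost every small $r$. On such a circle the convergence is uniform, because the $N_\lambda$ are continuous. Hence $N=N_*$ at each of its points.
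\end{proof}

\begin{proof}[\textbf{proof of theorem \ref{thm:collisions}}]
Let $B$ be a disk with $\overline B\subset D$ and $\p B\cap Z=\emptyset$. By lemma \ref{lem:circles} such disks cover $D$, so it is enough to show that $Z\cap B$ is finite.

\medskip

\textsl{Step 1: upper bound for the energy.} Since $Z$ is closed, we can choose $\eta$ equal to $1$ on $B$, with $\nabla\eta$ supported in a compact annulus disjoint from $Z$. By (\ref{eq:bounded}), the integral on the right of (\ref{eq:log}) is then bounded uniformly in $\lambda$. So there is a constant $A$ such that
\begin{equation}
\label{eq:upper}
\int_B|\nabla N_\lambda|^2\leq\frac A\lambda\qquad\text{for all }\lambda\geq1 .
\end{equation}

\textsl{Step 2: the cost of a collision.} Let $z_1,\dots,z_n$ be distinct points of $Z\cap B$. By lemma \ref{lem:circles} there are disjoint disks $D_{r_k}(z_k)\subset B$ whose boundaries miss $Z$. By Dini's theorem, for $\lambda$ large,
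\[N_\lambda\geq N_*-\tfrac12\qquad\text{on }\p D_{r_k}(z_k).\]

By lemma \ref{lem:holder} there is $c>0$, independent of $\lambda$, such that $\mathcal G(u(z),u(z_k))\leq e^{-\lambda}$ whenever $|z-z_k|\leq\delta:=ce^{-\lambda/\gamma}$. For such a $z$, label the values so that $\sum_i|u_i(z)-u_i(z_k)|\leq e^{-\lambda}$. A pair with $u_i(z_k)=u_j(z_k)$ then has $|u_i(z)-u_j(z)|\leq e^{-\lambda}$, and it contributes nothing to $N_\lambda(z)$. Hence
\[N_\lambda\leq N(z_k)\leq N_*-1\qquad\text{on }\p D_\delta(z_k).\]

So, for $\lambda$ large, $N_\lambda$ increases by at least $\frac12$ along each radius of the annulus $\delta<|z-z_k|<r_k$. On almost every radius, the Cauchy-Schwarz inequality gives
\[\frac14\leq\log\Big(\frac{r_k}\delta\Big)\int_\delta^{r_k}|\p_rN_\lambda|^2\,r\,dr .\]
Integrating in the angle, we obtain
\[\int_{D_{r_k}(z_k)}|\nabla N_\lambda|^2\geq\frac{\pi/2}{\lambda/\gamma+\log(r_k/c)} .\]

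Sum over $k$, compare with (\ref{eq:upper}), multiply by $\lambda$ and let $\lambda\to\infty$. The result is $n\leq2A/(\pi\gamma)$. Thus $Z\cap B$ is finite, and the induction is complete.
\end{proof}

\begin{proof}[\textbf{proof of theorem \ref{thm:main}}]
Let $p\in\spt C$. By lemma \ref{lem:local}, in a neighbourhood of $p$ the current $C$ is a cycle over a disk $D$, of some degree $Q$. By lemma \ref{lem:smooth}, over $D\setminus Z$ it is a smooth embedded surface with locally constant integer multiplicity. This surface is Special Legendrian at almost every point, hence at every point. By theorem \ref{thm:collisions} the set $Z$ is locally finite, and by lemma \ref{lem:holder} at most $Q$ points of the support lie above each point of $Z$. So $p$ has a neighbourhood containing only finitely many singular points. Since $\spt C$ is compact, the singular set is finite.
\end{proof}

\end{document}
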